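\documentclass[11pt]{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theor}{Theorem}
\renewcommand{\thetheor}{\Alph{theor}}
\newtheorem{corol}[theor]{Corollary}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{df}[thm]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\out}{\mathrm{Out}(F_r)}
\newcommand{\vphi}{\varphi}
\newcommand{\veps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[The threshold for triangular singularity structure]{Random outer automorphisms of free groups:\\ The threshold for triangular singularity structure}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20F65, Secondary 20E36, 60B15}

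\begin{abstract}
We determine how many random Nielsen moves are needed to produce a triangular fully irreducible outer automorphism of $F_r$. The probability that a product of $n$ moves is not triangular lies between $ce^{-Cn/r^2}$ and $Ce^{-cn/r^2}$, with constants independent of the rank, and it tends to $1$ when $n=o(r^2)$. For the Nielsen walk, this is a sharp, rank-uniform form of a theorem of Kapovich, Maher, Pfaff and Taylor.
\end{abstract}

\maketitle

\section{Introduction}

Long random products tend to have the simplest dynamics that the ambient group allows. A random mapping class is pseudo-Anosov \cite{Riv,Mah}, and Gadre and Maher \cite{GM} showed that its invariant foliations lie in the principal stratum. In the outer automorphism group $\out$ of a free group of rank $r\ge3$, a random element is \emph{fully irreducible} \cite{Riv}: none of its positive powers preserves the conjugacy class of a nontrivial proper free factor.

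The singularities of a nongeometric fully irreducible $\vphi$ are recorded by the \emph{ideal Whitehead graph} $IW(\vphi)$ of Handel and Mosher \cite{HM11}. It has one component for each orbit of branch points of the attracting tree $T_+^\vphi$, and the vertices of a component are the directions at that branch point. If the components have $k_1,k_2,\dots$ vertices, the index of $\vphi$ is $i(\vphi)=\sum(1-k_j/2)$. One calls $\vphi$ \emph{ageometric} when $i(\vphi)>1-r$, or equivalently when $T_+^\vphi$ is not geometric. An ageometric fully irreducible is \emph{triangular} if all components of $IW(\vphi)$ are triangles, and \emph{principal} if there are $2r-3$ of these triangles.

Kapovich, Maher, Pfaff and Taylor \cite[Theorem A]{KMPT} proved that the position $w_n$ of a random walk on $\out$ is triangular with probability tending to $1$. They assume that the step distribution is nonelementary, has bounded support in the free factor graph, and generates a semigroup containing the inverse of a principal element. They later treated the limiting tree of the walk \cite{KMPT2}. Choi \cite[\S5]{Choi} removed the boundedness assumption and showed that the probability of failure decays exponentially; see \cite{Choi2} for a counting version.

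In these results the rank is fixed. The proofs wait for the axis of $w_n$ to follow a principal axis for a long time, and they give no estimate, in terms of $r$, of how long the walk has to be. In particular they do not say whether a computer experiment, such as those reported in \cite{CL,KMPT}, has reached the asymptotic regime. In this paper we find the required length, and the rate of convergence, for the walk on the Nielsen generators.

\subsection{Main results}

Fix a basis $x_1,\dots,x_r$ of $F_r$. A \emph{Nielsen move} replaces one $x_i$ by $x_j^{\pm1}x_i$ or $x_ix_j^{\pm1}$, where $j\ne i$. Let $\mu_r$ be the law of the outer class of a uniformly chosen Nielsen move. Its support is symmetric and generates a subgroup of index two. Since principal elements exist in every rank \cite{AKP}, the results above apply to $\mu_r$.

\begin{theor}\label{T:main}
There are absolute constants $c,C>0$ such that, for all $r\ge3$ and $n\ge0$, the random walk $(w_n)$ determined by $\mu_r$ satisfies
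\[
c\,e^{-Cn/r^2}\ \le\ \PP(w_n\text{ is not triangular})\ \le\ C\,e^{-cn/r^2}.
\]
Moreover, if $r\to\infty$ and $n/r^2\to0$, then the probability that $w_n$ is triangular tends to $0$.
\end{theor}

Thus, however $r$ varies with $n$, the element $w_n$ is triangular with probability tending to $1$ if and only if $n/r^2\to\infty$. The upper bound comes from a more precise statement. A \emph{signed permutation} is an automorphism that permutes the letters $x_i^{\pm1}$.

\begin{theor}\label{T:one}
There are absolute constants $c,C,r_0>0$ with the following property. Let $r\ge r_0$, let $(w_n)$ be the random walk determined by $\mu_r$, and let $\rho$ be a signed permutation. Then, with probability at least $1-Ce^{-cn/r^2}$, the element $\rho w_n$ is an ageometric fully irreducible whose ideal Whitehead graph is a single triangle.
\end{theor}

In particular, for $r\ge r_0$ the walk is principal with exponentially small probability, whereas a positive limit was expected in \cite{KMPT}. The factor $\rho$ lets us add permutations and inversions to the steps, and so covers walks that generate all of $\out$.

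\begin{corol}\label{C:two}
Let $r\ge r_0$ and $0<p\le1$. Let $(w_n)$ be determined by $p\mu_r+(1-p)\lambda$, where $\lambda$ is any probability distribution on the signed permutations. Then, with probability at least $1-Ce^{-cpn/r^2}$, both $w_n$ and $w_n^{-1}$ are triangular of index $-\frac12$. In that case both fixed trees of $w_n$ are nongeometric and have a single orbit of branch points, all trivalent. The constants $c,C$ are absolute.
\end{corol}

\subsection{Key ingredients}

We work directly with words, and use neither principal axes nor the hyperbolicity of the free factor graph. The scale $r^2$ has a simple origin. A Nielsen move changes the first letter of a word by moving one of the $2r$ letters onto another. First letters therefore perform coalescing random walks, as in the population models behind Kingman's coalescent \cite{Kin}, and two of them meet after about $r^2$ steps. Before that time many directions are periodic, which forces a branch point of high valence. After it, the tripods formed by leaves of the attracting lamination all merge.

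The difficulty is cancellation. Unlike the walk of Kapovich and Pfaff \cite{KP}, our product is not built to be a train track map. We follow the part of a word that survives in every context, a step-by-step version of the double sharp operation used in \cite{HM20}, and show that a negative power of its length is a supermartingale. Iterating $w_n$ reuses the same randomness, so we also need a small set of words, determined by a short block of moves, that contains all leaf segments of a given length (\S\ref{s:language}). Full irreducibility then comes from a deterministic criterion (Proposition~\ref{p:criterion}). Choi's theorem is used only for the upper bound in the finitely many ranks below $r_0$.

\subsection{Further questions}

Any rate must depend on the step distribution, and we treat only the measures above. It would be interesting to know whether Theorem~\ref{T:one} holds with $\rho$ replaced by an arbitrary element of $\out$. We do not determine the limiting law of $IW(w_n)$ when $n/r^2$ converges. Nor do we find the threshold for full irreducibility alone, which our arguments place between the orders $r\log r$ and $r^2$.

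\section{Nielsen moves, cores, and random walks}\label{s:moves}

\subsection{Moves and cores}

Write $F=F_r$ and $N=2r$. Let $D$ be the set of the $N$ letters $x_i^{\pm1}$, and write $\bar a=a^{-1}$. For $b\notin\{a,\bar a\}$, the \emph{move} $(a,b)$ sends $a$ to $ba$ and fixes all letters other than $a^{\pm1}$. These are the $N(N-2)$ Nielsen moves. The \emph{direction map} of $(a,b)$ is the map $D\to D$ that sends $a$ to $b$ and fixes everything else.

A \emph{segment} $\sigma$ is a finite oriented reduced path in the Cayley tree of $F$, and $|\sigma|$ is its length. A \emph{line} is the convex hull of two points of $\partial F$, and a \emph{tripod} is the convex hull of three. A tripod has a center, three legs and three sides. Its sides are lines, and each leg is the intersection of two sides. Two tripods \emph{agree to depth $R$} if the balls of radius $R$ about their centers differ by a translation in $F$. Automorphisms act on vertices, rays, lines and tripods.

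The move $\nu=(a,b)$ \emph{folds} a vertex of a segment, line or tripod if two of its edges issuing from that vertex are labelled $a$ and $b$. A vertex of valence two is folded by at most two moves, and a center by at most six. No move folds two adjacent vertices.

Substituting $ba$ for $a$ in a line $\ell$ creates one cancelling pair $\bar bb$ at each folded vertex. Removing these pairs leaves the reduced line $\nu\ell$. The surviving edges in the image of an edge are its \emph{children}. An edge can have two children only if it is labelled $a^{\pm1}$, and at most two moves leave a given edge childless. If the vertex $p$ is not folded, then $\nu(p)$ lies on $\nu\ell$ and separates the children of the edges on the two sides of $p$.

\begin{df}
The \emph{core} $\sigma'$ of a segment $\sigma$ under $\nu=(a,b)$ is obtained by tightening $\nu(\sigma)$, deleting the first edge if it is labelled $b$, and deleting the last edge if it is labelled $\bar b$. If $|\sigma|<8$ we declare the core empty.
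\end{df}

Let $\nu_1,\nu_2,\dots$ be independent uniform moves. The class of $\nu_n\cdots\nu_1$ has the law of $w_n$. We write $\ell_t$ and $\tau_t$ for the images of a line $\ell$ and a tripod $\tau$ under $\nu_t\cdots\nu_1$. For a segment $\sigma=\sigma_0$, we let $\sigma_t$ be the core of $\sigma_{t-1}$ under $\nu_t$.

\begin{lem}\label{l:core}
Taking cores preserves inclusion, and the following hold.
\begin{enumerate}
\item If $\sigma$ lies in a line or ray $\ell$, then $\sigma_t$ lies in $\ell_t$ and consists of descendants of edges of $\sigma$.
\item Let $\sigma=\sigma^-\sigma^0\sigma^+$, with both $\sigma^\pm_t$ nonempty. Then the convex hull of $\sigma^-_t\cup\sigma^+_t$ lies in $\ell_t$ for every line $\ell\supset\sigma$, and the ancestry of its edges does not depend on $\ell$.
\item Suppose that two tripods share three segments, one in each leg of each tripod, whose cores at time $t$ have length at least $R\ge1$. Then the tripods agree to depth $R$ at time $t$.
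\end{enumerate}
\end{lem}

\begin{proof}
When $\sigma$ is extended, new cancellation can occur only at its endpoints, where it removes an initial $b$ or a terminal $\bar b$. This gives the first assertion and, by induction, (1) and (2). In (3), each core lies in two sides of each image tripod, and hence in the corresponding leg. So the two tripods share the convex hull of the three cores.
\end{proof}

\subsection{Growth of cores}

\begin{lem}\label{l:drift}
For each $\alpha\ge10$ there is an integer $L(\alpha)\ge8$ such that, if $N$ and $|\sigma|$ are at least $L(\alpha)$, then for a uniform move $(a,b)$,
\[
\E|\sigma'|^{-\alpha}\le\Big(1-\frac{1.99}N\Big)|\sigma|^{-\alpha}
\qquad\text{and}\qquad
\E\big(|\sigma'|^{-\alpha}\,\big|\,a\big)\le1.001\,|\sigma|^{-\alpha}.
\]
\end{lem}

\begin{proof}
Let $Z=|\sigma|$. Let $k$ be the number of interior vertices of $\sigma$ from which an edge labelled $a$ issues, and let $f\le\min(k,Z/2)$ be the number of folded vertices. Let $j$ count how many of the conditions ``$\sigma$ begins with $b$'' and ``$\sigma$ ends with $\bar b$'' hold. Then $|\sigma'|=Z(1+x-y)$, where $x=k/Z\in[0,1]$ and $y=(2f+j)/Z$. Since $x-y\ge-\frac34$, convexity gives
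\[
(1+x-y)^{-\alpha}\le(1+x)^{-\alpha}+\alpha4^{\alpha+1}y\le1-(1-2^{-\alpha})x+\alpha4^{\alpha+1}y.
\]
Both claims follow, because $2(1-2^{-10})>1.998$ and
\[
\E x=\frac{2(Z-1)}{NZ},\qquad \E y\le\frac4{N(N-2)}+\frac2{NZ},\qquad \E(y\mid a)\le\frac2{N-2}.\qedhere
\]
\end{proof}

Suppose that $|\sigma|\ge K\ge L(\alpha)$, and let $\theta$ be the first time at which $|\sigma_t|<K$. Stopped at $\theta$, the process $e^{1.99t/N}|\sigma_t|^{-\alpha}$ is a supermartingale. Therefore
\begin{align}
\PP(t\le\theta<\infty)&\le(K/|\sigma|)^\alpha e^{-1.99t/N},\label{e:death}\\
\PP(\theta>t,\ |\sigma_t|<R)&\le(R/|\sigma|)^\alpha e^{-1.99t/N}.\label{e:growth}
\end{align}

\begin{conv}\label{conv}
The letters $c,C$ denote positive absolute constants that may change from line to line, and $N$ is assumed to exceed a large absolute constant. Put $L_0=L(10)$ and $L=L_0^2$. Except in \S\ref{s:lower}, we assume $n\ge N^2$ and put
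\[
M=\lceil N^{L+5}e^{\veps n/N^2}\rceil,\qquad m=\lceil25N\log M\rceil .
\]
Here $\veps\in(0,1]$ is an absolute constant chosen in \S\ref{s:proof}. The constants $c,C$ that appear before then do not depend on it. We have
\[
10nN^{L+2}\le M,\qquad m\le n/\sqrt N,\qquad \log M\le n/N^{3/2}.
\]
\end{conv}

A segment $\sigma$ of length $M$ is \emph{stable} for a sequence of at most $n$ moves if $|\sigma_t|\ge\sqrt M$ throughout the sequence, and $|\sigma_t|\ge3M$ whenever $t\ge m$. Applying \eqref{e:death} with $\alpha=200$ and \eqref{e:growth} with $\alpha=10$ gives
\begin{equation}\label{e:stable}
\PP(\sigma\text{ is not stable})\le M^{-100}+3^{10}nM^{-49.75}\le M^{-48}.
\end{equation}

\subsection{Steering the walk}

\begin{lem}\label{l:steer}
Fix an integer $\kappa\ge1$, let $N$ be large in terms of $\kappa$, and let $N/40\le T\le N^2$. Before each step, as a function of the past, declare at most $\kappa$ moves \emph{forbidden} and at least $N^2/(\kappa T)$ other moves \emph{useful}. Then, with probability at least $c(\kappa)>0$, there are $\kappa$ useful moves within $T$ steps and before the first forbidden move.
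\end{lem}

\begin{proof}
Using auxiliary randomness, we may discard useful outcomes and add forbidden ones so that their conditional probabilities are exactly $1/(\kappa T)$ and $\kappa/(N(N-2))$. The types of the steps are then independent. The probability of exactly $\kappa$ useful steps and no forbidden step is bounded below in terms of $\kappa$.
\end{proof}

In all applications $\kappa$ is an absolute constant, and we stop as soon as the stated goal is reached.

\begin{lem}\label{l:extend}
Consider at most three pairs of rays, each ray being half of a given line or a leg of a given tripod. Suppose that the two rays of each pair begin with the same letter. Then, with probability at least $c$, within $N$ steps the two rays of each pair have the same first $L$ letters, and no initial vertex has been folded.
\end{lem}

\begin{proof}
Forbid the moves that fold a vertex within distance $L$ of an initial vertex. The first $L$ letters of each ray are then substituted without cancellation. If some pair has a common prefix shorter than $L$, with first letter $a$, call every remaining move $(a,b)$ useful. Such a move lengthens that prefix, so Lemma~\ref{l:steer} applies.
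\end{proof}

An \emph{attempt} is a procedure of at most $T$ steps, where $T\ge N$, which succeeds with conditional probability at least an absolute constant $c_0>0$. On success it produces at most three segments of length $L$, called \emph{witnesses}. A \emph{round} begins with an attempt. It ends when the attempt fails, or when the core of a witness becomes shorter than $L_0$. We run rounds one after another, possibly with pauses between them.

\begin{lem}\label{l:repeat}
Let $n/2\le t\le n$. Outside an event of probability $Ce^{-cn/T}$, either the pauses before time $t$ total more than $t/4$ steps, or the witnesses of some round all have cores of length at least $M$ at time $t$.
\end{lem}

\begin{proof}
Let $S$ be the duration of a round, and condition on the past. Since $3(L_0/L)^{10}\le\frac12$, estimate \eqref{e:death} gives $\PP(S=\infty)\ge c_0/2$ and $\PP(T+s<S<\infty)\le e^{-s/N}$. So $\E(e^{\eta S/T};S<\infty)\le1-c_0/4$ for a small absolute $\eta>0$. Summing a geometric series, we see that the finite rounds and the last attempt together take at most $t/4$ steps, outside an event of probability $Ce^{-cn/T}$.

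If the pauses also take at most $t/4$ steps, an endless round has produced its witnesses by time $t/2$. The expected number of rounds is at most $2/c_0$. By \eqref{e:growth}, the probability that such a witness has a core shorter than $M$ at time $t$ is at most $CM^{10}e^{-t/(2N)}\le Ce^{-cn/N}$.
\end{proof}

\section{Laminations and ideal Whitehead graphs}\label{s:lam}

\subsection{Background}

A \emph{lamination} is a nonempty closed $F$-invariant set of lines, called its leaves. We use the following facts.

Let $\vphi$ be a nongeometric fully irreducible, with attracting lamination $\Lambda_\vphi$. It has no nontrivial periodic conjugacy class \cite{BH}. Fix a rotationless power of $\vphi$, and consider its representatives $\Psi\in\mathrm{Aut}(F)$ that have at least three attracting fixed points in $\partial F$. Such representatives exist. Up to conjugation by inner automorphisms, they correspond to the components of $IW(\vphi)$. The vertices of the component are the attracting fixed points of $\Psi$, and its edges are the leaves of $\Lambda_\vphi$ joining them \cite[\S3]{HM11}.

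An outer automorphism that preserves the conjugacy class of a free factor has a relative train track representative $f\colon G\to G$ in which a filtration element realizes that factor. For a generic leaf of an attracting lamination, the highest stratum $H_s$ that it crosses is exponentially growing, and the leaf is $s$-legal \cite[\S\S2.6, 3.1]{BFH}. The image of an edge of $H_s$ begins and ends with edges of $H_s$. When the image of an $s$-legal path is tightened, no edge of $H_s$ cancels, and the result is $s$-legal \cite[\S5]{BH}.

\begin{lem}\label{l:four}
Suppose that a positive power of $\Phi\in\mathrm{Aut}(F)$ maps each of four disjoint nonempty clopen subsets of $\partial F$ into itself. Then the class of $\Phi$ is not triangular.
\end{lem}

\begin{proof}
Suppose that it is. By \cite[Theorem I]{LL}, every forward orbit of some further power $\Psi$ converges to a fixed point. We may assume that the class of $\Psi$ is rotationless. As $\Psi$ fixes no nontrivial element, it has finitely many fixed points in $\partial F$, each attracting or repelling \cite{GJLL}. A nonconstant orbit cannot converge to a repelling point. So each of the four sets contains an attracting fixed point, and the ideal Whitehead graph has a component with at least four vertices.
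\end{proof}

\subsection{A criterion for a single triangle}

Given a lamination, call a tripod \emph{singular} if at least two of its sides are leaves.

\begin{prop}\label{p:criterion}
Let $\Phi$ represent $\vphi\in\out$, where $r\ge3$, and let $\Lambda$ be a lamination with $\Phi\Lambda=\Lambda$. Suppose that the following hold for some $M\ge1$.
\begin{enumerate}
\item[(L1)] For each leaf segment $\sigma$ with $|\sigma|\ge M$, there is a segment of length at least $\frac32|\sigma|$ that lies in $\Phi\ell$ for every line $\ell\supset\sigma$.
\item[(L2)] Any two singular tripods agree to depth $M$.
\item[(L3)] If $\ell,\ell'$ are sides of a singular tripod, then the part of $\ell'$ within distance $M$ of the center has a translate in $\ell$.
\item[(L4)] For each leaf $\ell$, the elements $g\in F$ with $|\ell\cap g\ell|\ge M$ span $H_1(F;\Z/2)$.
\end{enumerate}
Then $\vphi$ is an ageometric fully irreducible and $IW(\vphi)$ is a single triangle.
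\end{prop}

\begin{proof}
Apply (L2)--(L4) to preimages under $\Phi^k$, and push forward using (L1). As in Lemma~\ref{l:core}(3), this shows that they hold with $M$ replaced by any number. So there is at most one $F$-orbit of singular tripods, and each side of a singular tripod lies in the orbit closure of each other side.

If $\ell$ is periodic, or is carried by a proper free factor, then every $g$ with $\ell\cap g\ell$ sufficiently long lies in the cyclic stabilizer of $\ell$, or in that factor, by malnormality. By (L4), no leaf is of either kind.

\emph{Step 1: the graph of leaves.}
Let $\Lambda_0\subset\Lambda$ be a minimal lamination. Every infinite subshift contains two distinct sequences that agree on a half-line. So $\Lambda_0$ contains two sides of a singular tripod $\tau$, and therefore all three. It follows that $\Lambda_0$ is unique, and hence $\Phi$-invariant.

Let $\mathcal G$ be the graph with vertex set $\partial F$ whose edges are the leaves of $\Lambda_0$. Any two adjacent edges span a translate of $\tau$, so the components of $\mathcal G$ are complete graphs. Since no leaf is periodic, an endpoint of a leaf has trivial stabilizer. It therefore belongs to at most three translates of $\tau$, so components have at most four vertices. If a component had four, an element carrying one of its triangles to another would be nontrivial and would permute four boundary points, which is impossible. Thus the components with more than two vertices are exactly the triangles spanned by the translates of $\tau$.

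\emph{Step 2: a train track.}
Let $U$ be the set of lines containing a translate of a fixed segment of length $M$ in a leaf of $\Lambda_0$. By (L1) and minimality, $\Phi^pU\subset U$ for large $p$, and the sets $\Phi^{pk}U$ form a neighborhood basis, modulo $F$, of every leaf of $\Lambda_0$. These leaves are birecurrent and not periodic. So $\Lambda_0$ is an attracting lamination in the sense of \cite[\S3.1]{BFH}, and all its leaves are generic.

Suppose that $\vphi$ is not fully irreducible. Represent a power of $\vphi$ by a relative train track map $f\colon G\to G$ whose filtration realizes a nontrivial proper free factor. Let $H_s$ be the stratum of $\Lambda_0$. Since no leaf is carried by a proper free factor, we may assume that $H_s$ is the top stratum, and $G_{s-1}$ has a noncontractible component. Let $\widetilde K\subset\widetilde G$ be a lift of this component, with stabilizer $A\ne1$. After passing to a power, a lift $\tilde f$ preserves $\widetilde K$, and the corresponding automorphism restricts to an automorphism of $A$.

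Define a graph $W$ whose vertices are the oriented lifts of edges of $H_s$ that start in $\widetilde K$. Join two of them if a leaf of $\Lambda_0$ crosses both. By minimality, the visits of leaves to $\widetilde K$ have bounded length. So $A$ acts freely on $W$ with finite quotient.

We claim that $W$ has an infinite component. Otherwise all components have trivial stabilizer. Collapse $\widetilde K$ to a point $v$. For each component of $W$, detach the corresponding edges from $v$ and attach them to a new vertex, joined to $v$ by a new edge. Doing this equivariantly gives an $F$-tree with trivial edge stabilizers in which no leaf crosses a new edge. A leaf $\ell$ then lies in a component $Y\ne\{v\}$ of the complement of the open new edges. The stabilizer of $Y$ is a free factor meeting $A$ trivially, so it is proper. It contains every $g$ for which $\ell\cap g\ell$ is sufficiently long, because a long overlap includes an edge of $H_s$. This contradicts (L4) and proves the claim.

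\emph{Step 3: the contradiction.}
Sending $E$ to the first edge of $\tilde f(E)$ defines a graph map $Df\colon W\to W$ that collapses no edge. The images $Df^k(W)$ are nested and $A$-invariant, so they stabilize at a subgraph $W_\infty$. A connected subgraph with infinite stabilizer is sent to another such subgraph, so $W_\infty$ has an infinite component. The surjection $Df\colon W_\infty\to W_\infty$ permutes the finitely many orbits of vertices, and is therefore an automorphism.

For a vertex $E$ of $W_\infty$, let $E_k$ be its $k$th preimage in $W_\infty$. The tightened paths $\tilde f^k(E_k)$ increase to a ray $R_E$ that leaves $\widetilde K$ through $E$. Distinct vertices give rays with distinct endpoints. If $E$ and $E'$ are adjacent in $W_\infty$, then some leaf crosses $E_k$ and $E'_k$. Apply $\tilde f^k$ and let $k\to\infty$. We find that a leaf joins the endpoints of $R_E$ and $R_{E'}$. So $W_\infty$ embeds in $\mathcal G$, contrary to Step 1.

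Hence $\vphi$ is fully irreducible and $\Lambda_0=\Lambda_\vphi$. It is not geometric, since the leaves surrounding the boundary of a surface would form an infinite chain in $\mathcal G$. Each component of $IW(\vphi)$ is realized by a connected induced subgraph of $\mathcal G$ with at least three vertices, and so by a translate of $\tau$. Two representatives of an outer class that fix the same three boundary points are equal. Thus $IW(\vphi)$ is a single triangle, and $i(\vphi)=-\frac12>1-r$.
\end{proof}

\section{The language of a block}\label{s:language}

A \emph{block} is a sequence $B$ of between $m$ and $2m$ independent uniform moves. We also write $B$ for their composition.

\begin{prop}\label{p:language}
There is a set $\cL(B)$ of words of length $M$, depending only on the block $B$, with the following properties.
\begin{enumerate}
\item $\E|\cL(B)|\le M^{12}$.
\item Fix an oriented line $\ell$ and an edge $x$ of $\ell$. With probability at least $1-M^{-39}$, every segment of $B\ell$ of length $M$ that starts with a descendant of $x$ has its label in $\cL(B)$.
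\end{enumerate}
\end{prop}

\begin{proof}
Consider segments $z\sigma$ made of an edge $z$, the \emph{head}, followed by a \emph{tail} $\sigma$. To \emph{advance} $z\sigma$ under a move $(a,b)$, tighten its image, delete a terminal $\bar b$, choose a child of $z$ as the new head, and delete whatever precedes it. The new tail contains the core of $\sigma$. If $z\sigma$ lies in a line, then any child of $z$ in the image line may be chosen, and the advanced segment lies in the image line.

A \emph{trial} starts at some time in the block, from a segment whose tail has length at most $L$, and advances it to the end of the block. All its tails must have length at least $L_0$. It is \emph{successful} if its last tail has length at least $M$. Its \emph{output} is then the label of the first $M$ edges of its last segment. Let $\cL(B)$ be the set of outputs.

(1) For each output, choose a successful trial with the latest possible start time $t$. After time $t$ all its tails are longer than $L$, as otherwise it could have started later. Suppose that we truncate its tail to length $L$ at a later time, and advance the result along the same heads. This gives initial subsegments of the segments of the original trial. So it cannot be a successful trial, since its output would be the same.

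Fix $t$ and the initial word; there are at most $2mN^{L+2}$ choices. Consider all ways of advancing this word. Discard a branch as soon as its tail has length at most $L$ at a time after $t$. Along each branch carry an \emph{auxiliary tail}. It is obtained by truncating to length $L$ at time $t+1$ and advancing, and it is replaced by a fresh truncation whenever its length falls below $L_0$. The chosen trials are never discarded, and they end with an auxiliary tail shorter than $M$.

Give a branch the weight $Z^{-10}$, where $Z$ is the length of its auxiliary tail. At time $t+1$ the total weight is at most $2$. Replacements decrease the weight. A branch splits in two only if its head is labelled $a^{\pm1}$, which has probability $2/N$. By Lemma~\ref{l:drift}, each step multiplies the expected total weight by at most
\[
1-\frac{1.99}N+1.001\cdot\frac2N\le1+\frac{0.02}N .
\]
Hence $\E|\cL(B)|\le2mN^{L+2}\cdot2e^{0.04m/N}\cdot M^{10}\le M^{12}$.

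(2) We maintain a finite list of segments of $\ell_s$, called \emph{anchors}, each of length at least $L_0$. The list will have this property: every descendant of $x$ at time $s$ is the head of a trial in progress that lies in $\ell_s$ and whose tail contains an anchor.

At time $0$ the only anchor consists of the $L$ edges following $x$. At each step, advance the trials and replace each anchor by its core. Suppose that one of these cores is shorter than $L_0$, and let $\gamma$ consist of the $L$ edges preceding it. Replace that core by $L+1$ anchors: the segment $\gamma$ and, for each edge of $\gamma$, the $L$ edges following it. Consider a descendant $z$ whose tail contained the short core. If $z$ is an edge of $\gamma$, start a new trial at $z$ with the corresponding anchor as its tail. Otherwise its tail contains $\gamma$, and its trial continues. So the property is preserved.

Since $(L+1)L^{-10}\le L_0^{-10}$, these replacements do not increase the sum of $|\sigma|^{-10}$ over all anchors $\sigma$. By Lemma~\ref{l:drift}, at the end of the block this sum has expectation at most $e^{-1.99m/N}\le M^{-49}$. So, with probability at least $1-M^{-39}$, every anchor ends with length at least $M$. Then all the trials in progress are successful.
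\end{proof}

\section{Coalescence of tripods}\label{s:tripods}

\subsection{Two tripods}

\begin{lem}\label{l:match}
Let $\tau,\tau'$ be tripods. With probability at least $c$, within $N^2+N$ steps they agree to depth $L$, neither center has been folded, and legs that began with the same letter are matched with each other.
\end{lem}

\begin{proof}
Let $Y,Y'\subset D$ be the current sets of first letters of the legs, and let $U=Y\cup Y'$. Forbid the moves that fold a neighbor of a center. Also forbid the moves $(a,b)$ with $a\in U$ and $b\in U\cup\bar U$, apart from the useful move specified below. Under the remaining moves, the centers are not folded and first letters evolve by the direction map.

Suppose that $Y\ne Y'$. If $U$ contains a pair $\{a,\bar a\}$, call one of the allowed moves $(a,b)$ useful. Otherwise choose $a\in Y\setminus Y'$ and $b\in Y'\setminus Y$, and call $(a,b)$ useful. This move folds neither center. It folds no neighbor of a center, because $\bar a,\bar b\notin U$.

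The sum of $|U|$ and the number of inverse pairs in $U$ is at most $9$. It never increases under an allowed move, and it drops under a useful one. By Lemma~\ref{l:steer}, with probability at least $c$ we reach $Y=Y'$ within $N^2$ steps. Now apply Lemma~\ref{l:extend}.
\end{proof}

\begin{prop}\label{p:pair}
There is an absolute constant $c_1>0$ such that the following hold for all tripods $\tau,\tau'$ and all $t\in[n/2,n]$.
\begin{enumerate}
\item Outside an event of probability $Ce^{-c_1n/N^2}$, the tripods $\tau_t$ and $\tau'_t$ agree to depth $M$.
\item Outside an event of probability $Ce^{-c_1n/N^2}+3M^{-48}$, for every tripod $\tau^*$ that agrees with $\tau$ to depth $M$, the tripod $\tau^*_t$ satisfies the conclusion of \textup{(L3)}.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Use Lemma~\ref{l:match} as an attempt, with the three common initial segments as witnesses. Apply Lemma~\ref{l:repeat} without pauses, and then Lemma~\ref{l:core}(3).

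(2) Number the legs of $\tau$, and let $\ell^{ij}$ be the side containing legs $i$ and $j$. It suffices to treat $\ell=\ell^{12}$ and $\ell'=\ell^{23}$.

An attempt goes as follows. Let $y_1,y_2,y_3$ denote the current first letters. Wait at most $N$ steps for a move $(y_2,b)$ with $b\notin\{y_1,y_2,y_3\}^{\pm1}$. Leg $2$ now begins with $by_2$. Let $p$ be the vertex between these two edges. The edges of the side $\ell^{12}$ issuing from $p$ are labelled $\bar b$ and $y_2$. So we can form a second tripod, centered at $p$, by attaching to this side a ray that begins with $y_1$. Apply Lemma~\ref{l:match} to the two tripods. On success the new ray is matched with leg $1$. The first $L$ edges of legs $2$ and $3$ are then a translate of the $L$-neighborhood, in $\ell^{12}$, of the image of $p$. Take these two segments as witnesses.

Let $\sigma^1,\sigma^2,\sigma^3$ be the initial segments of length $M$ of the legs at time $0$. By \eqref{e:stable} we may assume that they are stable. Translate $\tau^*$ so that it shares them. By Lemma~\ref{l:core}(3), the witnesses lie in legs $2$ and $3$ of the image of $\tau^*$ as well.

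When $p$ is chosen, it lies between the cores of $\sigma^1$ and $\sigma^2$, since the new edge $b$ is not in the latter core. It remains between them during the attempt, because it is not folded. By Lemma~\ref{l:core}(2), its $L$-neighborhood lies in side $12$ of the image of $\tau^*$. So the two witnesses, and all their later cores, lie in one translate of that side. If these cores have length at least $M$ at time $t$, their convex hull contains the required part of side $23$. Lemma~\ref{l:repeat} completes the proof.
\end{proof}

\subsection{Many tripods}

A union bound over all the tripods we need would cost a factor $\log N$ in time. To avoid this, we first reduce their number.

\begin{lem}\label{l:image}
Let $k_T$ be the size of the image of the composition of the first $T$ direction maps. If $1\le T\le N^2$, then $\E k_T^3\le C(N^2/T)^3$.
\end{lem}

\begin{proof}
The sequence $k_t$ is nonincreasing. When $k_t=k$, at least $k(k-2)$ moves decrease it by one. By Jensen's inequality, $y_t=\E k_t^3$ therefore satisfies $y_{t+1}\le y_t-(y_t^{4/3}-16)/(2N^2)$. As long as $y_t^{4/3}\ge32$, the quantity $y_t^{-1/3}$ increases by at least $1/(12N^2)$ at each step.
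\end{proof}

\begin{prop}\label{p:many}
There is a time $t_0\le n/4$ with the following property. For each set $\cT$ of at most $M^{42}$ tripods, the first $t_0$ moves determine a subset $\cT'$ with
\[
\E|\cT'|\le Ce^{42\veps n/N^2}.
\]
Outside an event of probability $M^{-1}$, every tripod that agrees to depth $M$ with a member of $\cT$ at time $0$ agrees to depth $M$ with a member of $\cT'$ at time $t_0$.
\end{prop}

\begin{proof}
We discard tripods in phases numbered $i=I,I-1,\dots,1$. Phase $i$ has $T_i+N+m$ steps, where $T_i=\lfloor N^2/(30i^2)\rfloor$.

Call a tripod \emph{quiet} if none of the first $T_i$ moves of the phase folds its center or a neighbor of its center. At most $12$ moves do so at each step, so each tripod is quiet with probability at least $\frac12$. The first letters of quiet tripods evolve by the direction maps. After these $T_i$ steps, group the quiet tripods by their sets of first letters, and choose a leader in each group. By Lemma~\ref{l:image}, the expected number of leaders is at most $Ci^6$.

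At the end of the phase, discard every other quiet tripod that agrees with its leader to depth $M$. By Lemma~\ref{l:extend}, \eqref{e:death} and \eqref{e:growth}, each of them is discarded with conditional probability at least an absolute constant $2c_2>0$. So a phase that starts with $K$ tripods ends with at most $(1-c_2)K+Ci^6$ on average. The set $\cT'$ of tripods that are never discarded satisfies
\[
\E|\cT'|\le(1-c_2)^IM^{42}+C\sum_{i\ge1}i^6(1-c_2)^{i-1}.
\]
Choose $I\le C\log N$ with $(1-c_2)^I\le N^{-42(L+5)}$. This gives the stated bound. The total time is $t_0\le N^2/10+I(N+m)\le n/4$.

By Lemma~\ref{l:core}(3), an agreement to depth $M$ at the start of a phase holds again at time $t_0$ if the three common segments are stable. There are at most $6M^{42}$ segments to consider: three for each member of $\cT$, and three for each discarded tripod. Now apply \eqref{e:stable} and the transitivity of agreement.
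\end{proof}

\section{Self-overlaps and homology}\label{s:homology}

\begin{prop}\label{p:fill}
Let $\sigma$ be a segment of length $3M$, and let $t\in[n/2,n]$. Outside an event of probability $3M^{-48}+C2^re^{-cn/N}$, for every line $\ell\supset\sigma$, the elements $g$ with $|\ell_t\cap g\ell_t|\ge M$ span $H_1(F;\Z/2)$.
\end{prop}

\begin{proof}
Write $\sigma=\sigma^-\sigma^0\sigma^+$, with pieces of length $M$. The first error term covers the event that some piece is not stable. Fix one line through $\sigma$, and let $W_s$ be the segment formed by the descendants of $\sigma^0$ in its image at time $s$. If $\sigma^0$ is stable, then $W_s$ is never empty. Let $k_s$ be the number of basis elements that occur in $W_s$.

\emph{Step 1: many letters occur most of the time.}
A move changes $k_s$ by at most one. Suppose that $k_s=k\ge1$. At most $2k$ moves decrease it, since such a move must leave a chosen occurrence of one of the $k$ basis elements childless. A move $(a,b)$ increases it if $a^{\pm1}$ occurs in $W_s$, $b^{\pm1}$ does not, and neither endpoint of $W_s$ is folded. There are at least $2k(N-2k)-4$ such moves.

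Put $V_s=1/k_s$, with $V_s=0$ if $W_s$ is empty. These counts show that a step multiplies $V_s$, in conditional expectation, by at most $1+5/N^2$, and by at most $1-1/(2N)$ when $k_s<N/8$. Also $2/N\le V_s\le1$ when $W_s$ is nonempty. By Markov's inequality for the associated supermartingale,
\begin{equation}\label{e:spread}
\PP\big(W_t\ne\emptyset,\text{ and }k_s<N/8\text{ for more than }t/4\text{ times }s<t\big)\le Ne^{-t/(10N)}.
\end{equation}

\emph{Step 2: one cohomology class.}
Fix a nonzero homomorphism $h\colon F\to\Z/2$, and put $h_s=h\circ(\nu_s\cdots\nu_1)^{-1}$. At time $s$, give each vertex $p\in F$ the color $h_s(p)$. A vertex and its image then have the same color. We consider the edges of $W_s$ in both orientations, and give each the color of its initial vertex.

We pause whenever we are between rounds and $k_s<N/8$. An attempt has three stages. The first two last at most $N/32$ steps each, so $k_s\ge N/16$ throughout them.

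The first goal is that both colors occur among the vertices of $W_s$. If they do not, choose a letter $b$ with $h_s(b)=1$; it does not occur in $W_s$. Any move $(a,b)$ such that $a$ is a label in $W_s$ and no endpoint of $W_s$ is folded reaches the goal. There are at least $2k_s-4$ such moves.

The second goal is to find two rays in the line that start at vertices of $W_s$ of different colors and begin with the same letter. Mark two vertices of $W_s$ of different colors, and forbid folding them, so that both colors persist. Until the goal is reached, each of the $2k_s$ labels in $W_s$ has a single color. Choose $b$ in the smaller color class and any $a\ne\bar b$ in the other class. The move $(a,b)$ folds no interior vertex of $W_s$. If it folds neither endpoint, it turns a ray beginning with $a$ into one beginning with $b$, and so reaches the goal. This gives at least $k_s-9$ useful moves.

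In the third stage, apply Lemma~\ref{l:extend} to the two rays. Let $p,q$ be their resulting initial vertices, and put $g=pq^{-1}$, so that $h_s(g)=1$. The witness consists of the first $L$ edges of the ray from $p$. By Lemma~\ref{l:steer}, the attempt succeeds with probability at least $c$, and it takes at most $2N$ steps.

Suppose that $\sigma^\pm$ are stable. The vertices $p,q$ lie between their cores, so by Lemma~\ref{l:core}(2) the witness lies in $\ell_s\cap g\ell_s$ for every line $\ell\supset\sigma$. Its core at time $t$ lies in $\ell_t\cap g'\ell_t$, where $g'$ is the image of $g$, and $h_t(g')=1$. By Lemma~\ref{l:repeat}, some such core has length at least $M$, outside the events already excluded and a further event of probability $Ce^{-cn/N}$.

Finally, sum over the $2^r-1$ choices of $h$ and add the bound \eqref{e:spread}. As $h$ ranges over the nonzero classes, so does $h_t$.
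\end{proof}

\section{Fixed points at infinity}\label{s:lower}

This section proves the lower bounds in Theorem~\ref{T:main}.

\begin{prop}\label{p:lower}
For each $\delta>0$ there are $C_\delta$ and $r_\delta$ such that, for all $r\ge r_\delta$ and $n\ge0$,
\[
\PP(w_n\text{ is not triangular})\ge(1-\delta)e^{-C_\delta n/r^2}.
\]
\end{prop}

\begin{proof}
Suppose first that $n\le\frac12r\log r$. The number of basis elements that are never modified has mean $r(1-1/r)^n\ge\frac12\sqrt r$, and its variance is at most its mean. So, with probability $1-o(1)$, the product fixes a basis element and is not fully irreducible.

Now let $n>\frac12r\log r$. Fix $J\ge4$ and $P\ge L_0$. All $o(1)$ terms refer to $r\to\infty$ with $J,P$ fixed, and are uniform in $n$. Write the product as $\Phi=\Phi_2\Phi_1$, where $\Phi_i$ is a product of $n_i\ge\lfloor n/2\rfloor$ moves.

For a reduced word $u$, let $[u]\subset\partial F$ be its cylinder. For reduced words $u,v$ of length $P$, write $u\to_iv$ if $\Phi_i[u]\subset[v]$ and $v$ is a prefix of the \emph{unreduced} word obtained from the first letter of $u$ by the substitutions of $\Phi_i$. Call a tuple of words of length $P$ \emph{distinct} if no basis element occurs in it twice, in either orientation. Let $U_j$ be the number of distinct $j$-tuples.

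\emph{Step 1: following $j\le J$ cylinders.}
Fix a distinct tuple $\mathbf u=(u_1,\dots,u_j)$. Let $q_{i,j}$ be the probability that $u_k\to_iv_k$ for all $k$, for some $\mathbf v$ such that $(\mathbf u,\mathbf v)$ is distinct. We claim that, with $\kappa=10J^2P^2$,
\begin{equation}\label{e:q}
q_{i,j}\ge e^{-2\kappa n_i/N^2}\big(1-J(L_0/P)^{10}-o(1)\big).
\end{equation}

Choose a ray in each $[u_k]$, and follow the prefixes of length $P$ of the images of these rays. Forbid $(a,b)$ if $a^{\pm1}$ occurs in a current prefix and $b^{\pm1}$ occurs in a current prefix or in $\mathbf u$. Also forbid folding the last vertex of a prefix. Add further moves so that exactly $\kappa$ are forbidden at each step. The probability of avoiding them all is at least $e^{-2\kappa n_i/N^2}$. Conditioned on this event, each move is uniform among the allowed ones.

Under this conditioning the prefixes evolve by substitution without cancellation, and they remain distinct. At each step, a given ray has a letter prepended with probability at least $1/(2N)$. So, with probability $1-o(1)$, this happens at least $P$ times to each ray. The final prefixes $v_k$ are then prefixes of the unreduced images of the first letters, and $(\mathbf u,\mathbf v)$ is distinct.

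The conditioning changes the law of each step by a factor at most $1+2\kappa/N^2$. So the first inequality of Lemma~\ref{l:drift}, and with it \eqref{e:death} and \eqref{e:growth}, still holds with $1.99$ replaced by $1$. The core of $u_k$ therefore ends with length at least $P$, except with probability $(L_0/P)^{10}+o(1)$. In that case $\Phi_i[u_k]\subset[v_k]$, by Lemma~\ref{l:core}(1). This proves \eqref{e:q}.

\emph{Step 2: the first moment.}
A \emph{good $j$-cycle} is a distinct tuple $(u_1,v_1,\dots,u_j,v_j)$, up to cyclic shift of the indices, with $u_k\to_1v_k\to_2u_{k+1}$ for all $k$ modulo $j$. By Lemma~\ref{l:four}, it suffices to find one with $j\ge4$. Let $X$ be the number of good cycles with $4\le j\le J$, and put $H=\sum_{j=4}^J1/j$.

The law of a move is invariant under conjugation by signed permutations. So in Step 1 all $U_{2j}/U_j$ possible tuples $\mathbf v$ are equally likely. The two halves of the walk are independent and $U_{2j}\le U_j^2$, so
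\[
\E X=\sum_{j=4}^J\frac{U_{2j}}j\,q_{1,j}q_{2,j}\Big(\frac{U_j}{U_{2j}}\Big)^2\ge\sum_{j=4}^J\frac{q_{1,j}q_{2,j}}j .
\]

\emph{Step 3: the second moment.}
Let $\pi\colon D\to D$ be the composition of all $n$ direction maps. In a good cycle, the first letters of the $u_k$ form a cycle of $\pi$, and they determine the good cycle. So $X\le Y$, where $Y$ counts the cycles of $\pi$ of length between $4$ and $J$.

Let $y_1,\dots,y_k$ be different letters, and let $y'_1,\dots,y'_k$ be different letters with $y'_l\ne y_l$. Then
\[
\PP\big(\pi(y_l)=y'_l\text{ for all }l\big)\le(N-2)^{-k}.
\]
Indeed, on this event the $k$ trajectories never meet. Until they meet, they have the same law as the following process. At each step at most one of $k$ particles is selected, each with probability $1/N$, and it jumps to one of $N-2$ letters uniformly. Given the selections, the particles of this process are independent. Each of them must jump, and its last jump hits its target with probability at most $1/(N-2)$.

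Summing over cycles, and over pairs of disjoint cycles, gives $\E Y^2\le(1+o(1))(H^2+H)$. Provided that $J(L_0/P)^{10}<1$, we conclude that
\[
\PP(X>0)\ge\frac{(\E X)^2}{\E Y^2}\ge\frac H{H+1}\big(1-J(L_0/P)^{10}-o(1)\big)^4e^{-4\kappa n/N^2}.
\]
Choose first $J$, then $P$, and then $r$ large.
\end{proof}

\section{Random products are triangular after order $r^2$ steps}\label{s:proof}

We now prove the results stated in the introduction.

\begin{proof}[Proof of Theorem~\ref{T:one}]
Take $\veps=\min(1,c_1/84)$ in Convention~\ref{conv}, with $c_1$ from Proposition~\ref{p:pair}. By enlarging $C$, we may assume that $n\ge C_0N^2$ for a large absolute constant $C_0$. Let $\Phi=\rho\nu_n\cdots\nu_1$. We shall verify the hypotheses of Proposition~\ref{p:criterion}.

Cut the sequence of moves into blocks $B_1,\dots,B_q$, where $2\le q\le M$. Put $\cL_j=\cL(B_j)$ and $\cL_0=\rho\cL_q$. Then $\cL_{j-1}$ is independent of $B_j$ for $1\le j\le q$. Let $\cA_j$ be the set of lines all of whose segments of length $M$, in both orientations, have labels in $\cL_j$. Fix in advance, for each reduced word, a line through a segment with that label.

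By Proposition~\ref{p:language} and \eqref{e:stable}, outside an event of probability
\[
Cq\big(M^{-2}+M^{14-48}+M^{29-39}\big)\le CM^{-1},
\]
the following hold for all $1\le j\le q$.
\begin{enumerate}
\item[(a)] $|\cL_j|\le M^{14}$.
\item[(b)] Every segment with label in $\cL_{j-1}$ is stable for $B_j$.
\item[(c)] For each reduced word $u^-xu^+$ with $u^\pm\in\cL_{j-1}$ and $x\in D$, the conclusion of Proposition~\ref{p:language}(2) holds for $B_j$, the chosen line, and the middle edge.
\item[(d)] The image under $B_q$ of the axis of $x_1$ belongs to $\cA_q$.
\end{enumerate}
For (d) we use that all edges of this axis are translates of one another.

By (b) and Lemma~\ref{l:core}(2), the conclusion in (c) holds for every line through $u^-xu^+$. Thus $B_j\cA_{j-1}\subset\cA_j$, and so $\Phi\cA_0\subset\cA_0$. The set $\cA_0$ is closed and $F$-invariant, and it is nonempty by (d). By compactness, $\Lambda=\bigcap_{k\ge0}\Phi^k\cA_0$ is a lamination, and $\Phi\Lambda=\Lambda$.

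A segment of length $R\ge M$ in a line of $\cA_{j-1}$ contains $\lfloor R/M\rfloor$ edge-disjoint stable segments. Their cores under $B_j$ span a segment of length at least $3M\lfloor R/M\rfloor\ge\frac32R$. Applying this to each block in turn gives (L1).

Now condition on $B_1$, assuming that $|\cL_1|\le M^{14}$. Up to agreement to depth $M$, there are at most $M^{42}$ tripods whose legs all begin with words of $\cL_1$. Let $\cT$ be a set of representatives. Apply Proposition~\ref{p:many} to the moves following $B_1$. After that, at least $n/2$ moves remain. For these moves, apply Proposition~\ref{p:pair}(2) to each member of $\cT'$, and Proposition~\ref{p:pair}(1) to each member paired with a fixed one. The total probability of failure is at most
\[
M^{-1}+3M^{42-48}+Ce^{42\veps n/N^2}e^{-c_1n/N^2}\le Ce^{-cn/N^2}.
\]
Every singular tripod of $\Lambda$ is the $\Phi$-image of another one, whose $B_1$-image agrees to depth $M$ with a member of $\cT$. Since $\rho$ acts isometrically on the Cayley tree, we obtain (L2) and (L3).

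Finally, apply Proposition~\ref{p:fill}, for the moves following $B_1$, to each reduced concatenation of three words of $\cL_1$. Every line of $B_1\Lambda$ contains such a word, so (L4) holds outside an event of probability
\[
M^{42}\big(3M^{-48}+C2^re^{-cn/N}\big).
\]
Since $\log M\le n/N^{3/2}$ and $r\le n/(C_0N)$, this is at most $Ce^{-cn/N^2}$ when $C_0$ is large. Proposition~\ref{p:criterion} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
For $r\ge r_0$, the upper bound follows from Theorem~\ref{T:one}. For each of the finitely many smaller ranks, the probability of failure decays exponentially in $n$ by Choi's theorem \cite[\S5]{Choi}, as recalled in the introduction. So the bound holds for all $r\ge3$ after adjusting the constants.

For $r\ge r_{1/2}$, the lower bound is Proposition~\ref{p:lower} with $\delta=\frac12$. For smaller $r$, the letter $x_1$ is never modified with probability $(1-1/r)^n\ge e^{-2r_{1/2}n/r^2}$. The last assertion follows from Proposition~\ref{p:lower} by letting $\delta\to0$.
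\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:two}]
Condition on the positions and values of the steps drawn from $\lambda$, and let $K$ be the number of other steps. Since $\mu_r$ is invariant under conjugation by signed permutations, $w_n$ then has the law of a fixed signed permutation times a product of $K$ uniform moves. As $K$ is binomial with parameters $n$ and $p$, Theorem~\ref{T:one} bounds the probability of failure by
\[
C\,\E e^{-cK/r^2}=C\big(1-p(1-e^{-c/r^2})\big)^n\le Ce^{-cpn/(2r^2)},
\]
where we assume $c\le1$. The reflected measure has the same form, so the same bound applies to $w_n^{-1}$. The statements about the trees follow from the description of the ideal Whitehead graph in terms of branch points \cite[\S3]{HM11}.
\end{proof}

\end{document}
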